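\documentclass[a4paper,11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{definition}{Definition}[section]
\newtheorem{assumption}[definition]{Assumption}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CK}{\mathcal{K}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ur}{\underline{r}}

\title{Trait substitution by invasion fronts and a canonical equation of adaptive dynamics in space}
\author{Claude}
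\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study an asexual population whose individuals diffuse in a large heterogeneous habitat, compete with their neighbors and mutate rarely. When the density is high and a selective sweep lasts about as long as the wait for the next mutation, the individual-based process converges to a random field of traits. Mutants appear at the local rate of the classical trait substitution sequence. They spread by fronts which move at the local Fisher speed, overtake one another or come to rest. We prove this in every dimension under directional selection with any mutation law, and under stabilizing selection with steps of fixed size. In dimension one we prove it for generic fitness landscapes. Letting the steps tend to zero under stabilizing selection, we then derive a spatial canonical equation of adaptive dynamics. It is a Hamilton--Jacobi equation, and it brings the population to the optimal cline in finite time. In a homogeneous one-dimensional example, the field has Kardar--Parisi--Zhang fluctuations.
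\end{abstract}

\section{Introduction}

A population that occupies a wide range does not evolve in the same way everywhere. Different traits are favored in different places, and a beneficial mutation needs time to travel. Clines and patches of distinct phenotypes result from this \cite{DD}, and so does interference between mutations that arise far apart \cite{MH,RC}.

For well-mixed populations, adaptive dynamics describes evolution by the trait substitution sequence (TSS) of Metz et al.\ \cite{Metz} and by the canonical equation of Dieckmann and Law \cite{DL}. Both have been derived from individual-based models \cite{C06,CM11,BBC}. Champagnat and M\'el\'eard \cite{CM07} introduced a spatial individual-based model, and Leman \cite{Leman} proved its convergence to a TSS. In her theorem the habitat is fixed, the competition felt by an individual does not depend on its own location, and a successful mutant is assumed to replace the resident everywhere. Space then shapes the equilibria and the jump rates, but a single trait is present at each time.

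Evolution with several traits in different places has mostly been studied through growth models in which clones expand as balls at a prescribed speed \cite{RC,DFL,FLS}. Martens and Hallatschek \cite{MH} identified the habitat size at which such waves interfere. Otwinowski and Krug \cite{OK} found Kardar--Parisi--Zhang (KPZ) fluctuations in simulations. Foo, Leder and Schweinsberg \cite{FLS} point out that it is unclear how to formulate their model when a front can overtake an earlier one. For a single type in one dimension, Maillard, Raoul and Tourniaire \cite{MRT} showed that a finite population in a slowly varying environment spreads at the local speed, which need not be the speed of the reaction-diffusion equation.

In this paper, we derive a spatial TSS and a spatial canonical equation from the model of \cite{CM07}, with local competition and a large habitat. We do not assume that invasion implies fixation. To our knowledge, neither limit has been obtained before.

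The habitat is the torus $\R^d/L_K\Z^d$, $d\ge1$, and traits belong to a Borel set $\CU\subset\R$ containing $0$. The environment varies on the scale of the habitat, so the coefficients at a location $x$ depend on $y=x/L_K\in\T=\R^d/\Z^d$. Individual $i$ has location $X^i_t$ and trait $U^i$. Individuals move as independent Brownian motions with generator $m\Delta$, $m>0$, and transition density $\Gamma_t$.

An individual with location $x$ and trait $u$ gives birth, at its own location, at rate $b(y,u)$. With probability $q_Kp(y,u)$ the newborn is a mutant, whose trait has law $\pi(u,dv)$. The individual dies at rate
\[
b(y,u)-r(y,u)+\frac1K\sum_j\big(1-a(y,u,U^j)\big)\,\Gamma_{\delta_K^2}(x-X^j_t).
\]
Here $r$ is the intrinsic growth rate, $K$ scales the density and $\delta_K$ is the range of competition. The function $a(y,u,v)$ is the advantage of $u$ in a contest with $v$, as in models of asymmetric competition \cite{Kisdi}. It may vanish. We observe the population through
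\[
\nu^K_t=\frac1{KL_K^d}\sum_i\delta_{(X^i_{L_Kt}/L_K,\;U^i)},
\]
where the sum runs over the individuals alive at time $L_Kt$.

\begin{assumption}\label{ass:model}
\begin{enumerate}[noitemsep]
\item The functions $b,r,p,a$ are measurable, and Lipschitz in $y$. They satisfy $0<\ur\le r\le b\le\bar b$, $0\le p\le1$, $|a|\le1$ and $a(y,u,v)=-a(y,v,u)$. Moreover $\pi(u,\{u\})=0$.
\item At time $0$ all individuals have trait $0$. They form a Poisson process of intensity $Kr(x/L_K,0)\,dx$.
\item As $K\to\infty$, $\delta_K\to0$ and
\begin{equation}\label{eq:scales}
\log K\ll L_K,\qquad \log(KL_K)\ll K\delta_K^d,\qquad \vartheta_K:=Kq_KL_K^{d+1}\to\vartheta\in(0,\infty).
\end{equation}
\end{enumerate}
\end{assumption}

The last condition says that the number of mutations during the crossing of the habitat by a front is of order one. Given this, the first two read $Kq_K(\log K)^{d+1}\to0$ and $\log(1/q_K)\ll K\delta_K^d$. For $d=0$ these are the conditions of \cite{C06}.

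\medskip
\noindent\textbf{Notation}
\begin{itemize}[noitemsep]
\item We write $L,\delta$ for $L_K,\delta_K$. We set $\tau=\sqrt{L\log(KL)}$, so that $\log(KL)\ll\tau\ll L$.
\item $P_t$ is the semigroup of $m\Delta$, and $C$ is a constant independent of $K$ which may change from line to line.
\item The local densities are $n^u_t(x)=K^{-1}\sum_{i:U^i=u}\Gamma_{\delta^2}(x-X^i_t)$ and $N_t=\sum_un^u_t$.
\item The birth rate minus the death rate of trait $u$ is
\[
G^u_t(x)=r(x/L,u)-\sum_v\big(1-a(x/L,u,v)\big)n^v_t(x).
\]
\item A macroscopic point $z=(t,y)\in\R_+\times\T$ stands for the time $Lt$ and the location $Ly$.
\end{itemize}

\section{Main theorems}

\subsection{The spatial trait substitution sequence}

\begin{definition}
The invasion fitness of $v$ in a resident $u$ at $y$, and the associated speed, are
\[
f(y,v,u)=r(y,v)-\big(1-a(y,v,u)\big)r(y,u),\qquad c(y,v,u)=2\sqrt{m\,f(y,v,u)_+}.
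\]
A tie of two distinct traits $u,v$ is a zero of $r(\cdot,u)-r(\cdot,v)$. The traits are transversal if this function is $C^2$ and its gradient vanishes at no tie.
\end{definition}

\begin{assumption}\label{ass:sel}
One of the following holds.
\begin{enumerate}[label=(\Alph*),noitemsep]
\item Directional selection: $r(y,u)$ and $a(y,u,v)$ are nondecreasing in $u$, and $f(y,v,u)>0$ whenever $v>u$.
\item Stabilizing selection: $a=0$, $\CU$ is a finite set of consecutive multiples of some $\sigma>0$, and mutations change the trait by $\pm\sigma$. Each $r(y,\cdot)$ is strictly concave, and consecutive traits are transversal.
\item Generic landscape: $d=1$ and $a=0$. In any finite family of traits generated from $0$ by mutations, almost surely distinct traits are transversal and no three of them share a tie.
\end{enumerate}
\end{assumption}

In (B) and (C) the best trait may depend on the location. In (A), $f(y,v,u)$ is nonincreasing in $u$ and negative for $v<u$.

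A \emph{nucleus} is a triple $(t_i,y_i,u_i)$ which records the time, place and trait of a successful mutation. We first describe how given nuclei spread.

\begin{definition}\label{def:field}
Finitely many nuclei generate a field $h(t,y)$, with $h(0,\cdot)=0$, as follows.

In cases (A) and (B), let $T_i(y)$ be the infimum of the times at which $y$ can be reached from $(t_i,y_i)$ by a Lipschitz path $\gamma$ such that
\begin{equation}\label{eq:adm}
|\dot\gamma(s)|\le c\big(\gamma(s),u_i,B_i(s,\gamma(s))\big)\quad\text{for almost every }s.
\end{equation}
In case (A) the background is $B_i(s,y)=\max(\{0\}\cup\{u_j:u_j<u_i,\ T_j(y)<s\})$, so that the $T_i$ are defined in increasing order of the traits. In case (B), $B_i$ is the neighbor of $u_i$ on the side of $0$. Then $h(t,y)$ is the trait farthest from $0$ in $\{0\}\cup\{u_i:T_i(y)<t\}$.

In case (C), $h(t,\cdot)$ is piecewise constant and each nucleus opens an interval of its own trait. An interface $u|v$, with $u$ on its left, advances into the trait with the smaller $r$ at speed $2\sqrt{m|r(y,u)-r(y,v)|}$. It stops if it reaches a tie of $u$ and $v$. When interfaces meet, the intervals between them are deleted.
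\end{definition}

A nucleus does not affect the field up to its own time. Nuclei can therefore be added one after another.

\begin{definition}\label{def:tss}
The spatial trait substitution sequence is the field $h$ whose nuclei $(t,y,v)$ appear at rate
\begin{equation}\label{eq:rate}
\vartheta\,(pbr)(y,u)\,\frac{f(y,v,u)_+}{b(y,v)}\,\pi(u,dv)\,dy\,dt,\qquad\text{where }u=h(t,y).
\end{equation}
\end{definition}

\begin{theorem}\label{th:tss}
Suppose that Assumptions \ref{ass:model} and \ref{ass:sel} hold. The populations and $h$ can be built on one probability space in such a way that, for every $t>0$,
\[
\nu^K_t(dy,du)\longrightarrow r(y,h(t,y))\,dy\,\delta_{h(t,y)}(du)
\]
weakly, in probability. In particular the finite dimensional distributions converge. Moreover, for almost every $y$ and every sequence $R_K=o(L_K)$, with probability tending to $1$ all individuals within distance $R_K$ of $L_Ky$ at time $L_Kt$ have trait $h(t,y)$.
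\end{theorem}

When $h(t,\cdot)$ is constant, the integral of \eqref{eq:rate} over $y$ has the form of the jump rate in \cite{Leman}. The equilibrium profile is now $r(\cdot,u)$ and the survival probability is $f_+/b$. The difference is that the population is monomorphic only locally.

\subsection{The canonical equation}

\begin{assumption}\label{ass:can}
The functions $b,r,p$ are positive and $C^2$ on $\T\times[-1,1]$, and $a=0$. The selection gradient $g=\partial_ur$ satisfies $\partial_ug<0$ and vanishes at $u=u^*(y)\in(-1,1)$. We take $\CU=\sigma\Z\cap[-1,1]$, a mutant trait is uniform among the neighbors of the parental trait, and $\vartheta=\vartheta_0\sigma^{-d-3/2}$ with $\vartheta_0>0$ fixed.
\end{assumption}

Let $h^\sigma$ be the field of Definition \ref{def:tss}, case (B), for these parameters. Its definition does not require transversality.

One constant enters the limit. Take a Poisson process of intensity $\rho$ in $\R\times\R^d$, and consider the largest number of its points on a path of speed less than $1$ from $(0,0)$ to $(1,0)$. Bollob\'as and Brightwell \cite{BB} proved that this number, divided by $\rho^{1/(d+1)}$, converges in probability to some $\kappa_d\in(0,\infty)$ as $\rho\to\infty$. The solution of Ulam's problem gives $\kappa_1=\sqrt2$, see \cite{AD}. We set
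\begin{equation}\label{eq:coef}
\hat c=2\sqrt{m|g|},\qquad \hat\lambda=\tfrac12\vartheta_0\,p\,r\,|g|,\qquad V=\kappa_d\,(\hat\lambda\,\hat c^{\,d})^{1/(d+1)}.
\end{equation}
A subscript $+$ on these functions means that $|g|$ is replaced by $g_+$.

\begin{definition}\label{def:H}
A Lipschitz path $(\gamma,w)$ in $\T\times[0,1]$ is feasible if, at almost every time,
\[
(\dot\gamma,\dot w)=\big(\hat c_+(\gamma,w)\,e,\;V_+(\gamma,w)\,e'\big)\quad\text{for some }e\in\R^d,\ e'\ge0,\ |e|^2+e'^2\le1.
\]
Let $H^+(t,y)$ be the supremum of $w(t)$ over feasible paths with $w(0)=0$ and $\gamma(t)=y$. Define $H^-$ in the same way after the change $u\mapsto-u$, and set $H=H^+-H^-$.
\end{definition}

\begin{theorem}\label{th:can}
Suppose that Assumption \ref{ass:can} holds. As $\sigma\to0$, $h^\sigma(t/\sqrt\sigma,y)$ converges to $H(t,y)$ locally uniformly, in probability. The function $H$ is continuous, $H(0,\cdot)=0$, and $H$ is a viscosity solution of
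\begin{equation}\label{eq:can}
\partial_tH=\operatorname{sgn}\big(g(y,H)\big)\sqrt{V(y,H)^2+4m\,|g(y,H)|\,|\nabla H|^2}.
\end{equation}
There is a finite time after which $H(t,\cdot)=u^*$.
\end{theorem}

The first term under the root comes from mutations arising on the spot, and the second from fronts arriving from elsewhere. For $d=0$ and $\kappa_0=1$, \eqref{eq:can} formally becomes $\dot H=\frac12\vartheta_0prg$, which is the equation of Dieckmann and Law. For $d\ge1$ the response $V$ is proportional to $|g|^{(d+2)/(2d+2)}$. It is sublinear in the selection gradient, and this is why the optimum is reached in finite time.

As in \cite{CM11}, the limits $K\to\infty$ and $\sigma\to0$ are taken one after the other. We leave open the case of arbitrary landscapes in dimension $d\ge2$, and the canonical equation for steps of random size.

The fate of a new mutant is found by comparison with branching processes, as in \cite{C06,Leman}. The later phases need a different argument, for two reasons. First, on times of order $L$ the population is not described by the reaction-diffusion system, whose exponentially small tails can accelerate fronts \cite{GL,MRT}. We use that system only in windows of bounded size, and we bound speeds from above by following ancestral lines. Second, the dynamics is not monotone, since an intermediate trait slows down the larger ones. In case (A) we make the two bounds match by using a weaker property: the arrival time of a clone is monotone in its own birth time.

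Section \ref{sec:exp} constructs the process and proves the probabilistic estimates. Section \ref{sec:front} bounds the speed of a front from below. Theorems \ref{th:tss} and \ref{th:can} are proved in Sections \ref{sec:tss} and \ref{sec:can}. Section \ref{sec:ex} gives two examples, the second of which has KPZ fluctuations.

\section{Exponential estimates for the microscopic process}\label{sec:exp}

\subsection{Construction}

A \emph{clone} consists of a mutant and of its descendants without further mutation. The initial individuals and their descendants without mutation form the initial clone.

Each initial individual and each mutant receives an independent tree $\omega$ of potential descendants. Every vertex of $\omega$ carries a Brownian motion and two Poisson processes of unit intensity, whose points are pairs (age, mark). The first, with marks in $[0,\bar b+1]$, labels the potential children. Such a child is born if its parent is alive and the mark is below $b(1-q_Kp)$. The second, with marks in $\R_+$, kills the individual when a mark is below its current death rate. With constant thresholds $\beta$ and $\mu$, the same tree gives a linear birth and death process $\CB_\omega(\beta,\mu)$. This process increases with $\beta$, decreases with $\mu$, and survives with probability $(1-\mu/\beta)_+$.

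Mutations come from a Poisson process of atoms $(t,y,\zeta)\in\R_+\times\T\times\R_+$ with unit intensity. Each atom carries a tree $\omega$ and a random map $\psi$ such that $\psi(u)$ has law $\pi(u,\cdot)$. At time $Lt$, list the individuals by increasing distance to $Ly$, and give them consecutive intervals of $\R_+$ of lengths
\begin{equation}\label{eq:length}
\vartheta_KK^{-1}(pb)(X^i/L,U^i)\,\Gamma_{\delta^2}(Ly-X^i).
\end{equation}
If $\zeta$ lies in the interval of $i$, then $i$ produces a mutant with trait $\psi(U^i)$ and tree $\omega$. Integrating \eqref{eq:length} in $y$ shows that this happens at rate $q_Kpb$ in the original time, as required. We use the same marked atoms for all $K$.

As long as $N\le2\bar b$ and $\vartheta_K\le\vartheta+1$, only the atoms with $\zeta\le2(\vartheta+1)\bar b^2$ can have an effect. We number these atoms in order of time. The \emph{$l$-th population} is the one in which only the first $l$ of them are used. Given $\psi_1,\dots,\psi_l$, its traits lie in a fixed finite set. In Sections \ref{sec:exp} and \ref{sec:front} we work with this population, and sets of traits are subsets of this finite set.

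\subsection{Local densities and ancestral lines}

The first result is a law of large numbers for moderate interactions, in the spirit of \cite{Oel,CM07}. We need it uniformly over all windows of unit duration.

\begin{proposition}\label{prop:lln}
Let $T>0$. With probability tending to $1$, $\ur/2<N<2\bar b$ everywhere up to time $LT$. Moreover,
\begin{gather}
n^u_t=P_{t-s}n^u_s+\int_s^tP_{t-\xi}(G^u_\xi n^u_\xi)\,d\xi+o(1),\label{eq:mild}\\
|n^u_t(x)-n^u_s(x')|\le C\big(|x-x'|+\sqrt{t-s}\big)+o(1),\label{eq:reg}
\end{gather}
where the errors tend to $0$ in probability, uniformly in $u$, in space and in $0\le s\le t\le(s+1)\wedge LT$.
\end{proposition}

\begin{proof}
We condition on $\psi_1,\dots,\psi_l$ and use the filtration in which the trees are revealed as time goes on. Set $D=K\delta^d$ and $Z=KL$. Let $\varrho$ be the first time at which $N$ takes a value outside $(\ur/2,2\bar b)$. Up to time $\varrho$ there are at most $CKL^d$ individuals, and their rates are bounded.

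Apply It\^o's formula to $\xi\mapsto K^{-1}\sum_{U^i=u}\Gamma_{t-\xi+\delta^2}(x-X^i_\xi)$. For $t\le\varrho$ we get
\begin{equation}\label{eq:ito}
n^u_t=P_{t-s}n^u_s+\int_s^tP_{t-\xi}\Phi^u_\xi\,d\xi+M^u_{s,t}+O(q_K+l/D),
\end{equation}
where $\Phi^u_\xi(x)=K^{-1}\sum_{U^i=u}\Gamma_{\delta^2}(x-X^i_\xi)G^u_\xi(X^i_\xi)$ is bounded. The term $M^u_{s,t}(x)$ is the final value of a martingale, which we stop at $\varrho$. For $\eps\le2$,
\begin{equation}\label{eq:kernel}
\Gamma_\eps^2+|\nabla\Gamma_\eps|^2\le C\eps^{-1-d/2}\,\Gamma_\eps,\qquad |x|\,\Gamma_\eps(x)\le C\sqrt\eps\,\Gamma_{2\eps}(x).
\end{equation}
These bounds are explicit on $\R^d$, and pass to the torus by summation and the Cauchy--Schwarz inequality. So the martingale has jumps at most $C/D$, and its predictable bracket is at most
\[
\frac CK\int_0^1(\xi+\delta^2)^{-1-d/2}\,d\xi\le\frac CD.
\]
A martingale started from $0$, with jumps and predictable bracket bounded by $\alpha$, exceeds $\eta\le1$ in absolute value with probability at most $2e^{-\eta^2/(4\alpha)}$ \cite[Lemma 2.1]{vdG}. Take $\eta=(\log Z/D)^{1/3}$, which tends to $0$. Then $\Pb(|M^u_{s,t}(x)|>\eta)$ is smaller than any negative power of $Z$. Hence $M=o(1)$ uniformly on a grid of mesh $Z^{-A}$ in $(s,t,x)$, for any fixed $A$.

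Take $A$ large. With probability tending to $1$, before $\varrho\wedge LT$, no time step of the grid contains two births or deaths, and no individual moves by more than $Z^{-A/3}$ in one step. Since $\delta^{-1}\le K$, the derivatives of the kernels are bounded by powers of $Z$. Rounding $s,t,x$ down to the grid therefore changes the terms of \eqref{eq:ito} other than $M$ by $o(1)$. Thus $M=o(1)$ uniformly up to $\varrho\wedge LT$. Bernstein's inequality for Poisson integrals and the same grid give $N_0=r(\cdot/L,0)+o(1)$.

Use \eqref{eq:ito} with $s=(t-1)_+$, together with $\|\nabla P_\xi\varphi\|_\infty\le C\xi^{-1/2}\|\varphi\|_\infty$. This gives \eqref{eq:reg} for equal times, and a second use of \eqref{eq:ito} gives it in general. Hence $|G^u_\xi(x)-G^u_\xi(x')|\le C|x-x'|+o(1)$. By \eqref{eq:kernel},
\[
|\Phi^u_\xi-G^u_\xi n^u_\xi|\le C\delta\,P_{\delta^2}N_\xi+o(1)=o(1).
\]
So \eqref{eq:mild} and \eqref{eq:reg} hold up to $\varrho\wedge LT$.

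It remains to show that $\varrho>LT$. Since $a$ is antisymmetric,
\begin{equation}\label{eq:total}
\sum_uG^un^u=\sum_ur(\cdot,u)\,n^u-N^2.
\end{equation}
Sum \eqref{eq:mild} over $u$, and call $\tilde N$ the right-hand side without its error. Then $\tilde N=N+o(1)$, and $(\partial_t-m\Delta)\tilde N$ lies between $\tilde N(\ur-\tilde N)-o(1)$ and $\tilde N(\bar b-\tilde N)+o(1)$. Suppose that $N_s$ has its values in $J=[3\ur/4,3\bar b/2]$. By comparison with the two logistic equations, $N$ stays within $o(1)$ of $J$ up to time $(s+1)\wedge\varrho$. So $\varrho>s+1$, and $N_{s+1}$ has its values in $J$ because both logistic flows point strictly into $J$. Induction on $s$ concludes.
\end{proof}

By \eqref{eq:kernel}, the individuals at distance more than $1$ from $x$ contribute $O(\delta)$ to $N_t(x)$.

For an individual $i$ alive at time $t$, let $(X^i_\xi,U^i_\xi)_{\xi\le t}$ be the location, lifted to $\R^d$, and the trait of its ancestor at time $\xi$. The next lemma uses the classical additive martingale of branching Brownian motion.

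\begin{lemma}\label{lem:mart}
Fix $s\ge0$ and $\theta\in\R^d$. With probability tending to $1$, every individual alive at any time $t\ge Ls$ satisfies
\[
\theta\cdot(X^i_t-X^i_{Ls})-m|\theta|^2(t-Ls)-\int_{Ls}^tG_\xi^{U^i_\xi}(X^i_\xi)\,d\xi\le\tau.
\]
\end{lemma}

\begin{proof}
Let $Y_t$ be the sum, over living individuals, of the exponential of the left-hand side. The birth rate is at most $b$ and the death rate is $b-G$, so $Y$ is a nonnegative local supermartingale. Its initial value is the population size, which is at most $CKL^d$ with probability tending to $1$. On that event, the conditional probability that $Y$ ever exceeds $e^\tau$ is at most $CKL^de^{-\tau}$, which tends to $0$.
\end{proof}

\subsection{Limits along a subsequence}\label{sec:sub}

Every sequence of values of $K$ has a subsequence along which, almost surely, the errors in Proposition \ref{prop:lln} tend to $0$ and the other conclusions above hold for large $K$. We can require this for all $l$, all integers $T$ and all rational $s,\theta$. To prove convergence in probability it suffices to argue along such a subsequence. We fix one, and a realization, until the end of Section \ref{sec:tss}.

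Let $(t_K,y_K)\to z=(t,y)$ with $t>0$. By Proposition \ref{prop:lln}, the functions $n^u_{Lt_K+\cdot}(Ly_K+\cdot)$ have locally uniform subsequential limits on $\R\times\R^d$. We call them \emph{local limits at $z$}. They are $C$-Lipschitz in space, satisfy $\ur/2\le N\le2\bar b$, and solve
\begin{equation}\label{eq:LV}
\partial_tn^u=m\Delta n^u+n^u\Big(r(y,u)-\sum_v(1-a(y,u,v))\,n^v\Big).
\end{equation}

\begin{definition}
Let $S$ be a set of traits and $z$ a macroscopic point.
\begin{itemize}[noitemsep]
\item $S$ prevails near $z$ if $\sum_{u\notin S}n^u\to0$ uniformly on a macroscopic neighborhood of $z$.
\item $S$ is seeded at $z$ if $\sum_{u\in S}n^u$ has a positive lower limit along some points $z_K\to z$.
\item A clone is present at $z$ if $z$ is a subsequential limit of rescaled space-time positions of its members.
\item A limit line of a clone is a uniform subsequential limit of rescaled ancestral lines of its members, taken from the time when the clone is founded.
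\item $\bar G^u(z)$ is the upper limit of $G^u_{Lt'}(Ly')$ as $K\to\infty$ and $(t',y')\to z$.
\end{itemize}
\end{definition}

The function $\bar G^u$ is upper semicontinuous. A set that prevails near $z$ is seeded at $z$, because $N>\ur/2$.

\begin{lemma}\label{lem:rules}
Let $z=(t,y)$ with $t>0$.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $S$ prevails near $z$, every local limit at $z$ satisfies $\min_Sr(y,\cdot)\le N\le\max_Sr(y,\cdot)$, and
\[
\bar G^u(z)\le r(y,u)-\big(1-\max_Sa(y,u,\cdot)\big)\min_Sr(y,\cdot).
\]
\item On bounded time intervals, rescaled ancestral lines are $C$-Lipschitz up to a uniform $o(1)$. A clone present at $z$ has a limit line ending at $z$. Every limit line of a clone with trait $u$ satisfies $|\dot\gamma(s)|^2\le4m\,\bar G^u(s,\gamma(s))$ for almost every $s$.
\item If $\bar G^u(z)<0$, no clone with trait $u$ founded before time $t$ is present at $z$.
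\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:total}, $N$ is a supersolution of the logistic equation with rate $\min_Sr$ and a subsolution of the one with rate $\max_Sr$. Compare with spatially constant solutions started at a time tending to $-\infty$. The bound on $\bar G^u$ follows since $a\le1$.

(ii) The first claim follows from Lemma \ref{lem:mart}, with $\pm\theta$ a basis vector and $s$ in finer and finer grids, since $G$ is bounded. Ascoli's theorem gives the second claim. Along a limit line, Lemma \ref{lem:mart} and Fatou's lemma give
\[
\theta\cdot(\gamma(s')-\gamma(s))\le m|\theta|^2(s'-s)+\int_s^{s'}\bar G^u(\xi,\gamma(\xi))\,d\xi .
\]
So almost everywhere $\theta\cdot\dot\gamma-m|\theta|^2\le\bar G^u$ for all $\theta$. Take $\theta=\dot\gamma/2m$.

(iii) Otherwise a limit line would spend positive time in the open set $\{\bar G^u<0\}$, which (ii) forbids.
\end{proof}

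\section{Lower bound on the speed of an invasion front}\label{sec:front}

Lemma \ref{lem:rules} says that no clone outruns its local Fisher speed. We now show that this speed is attained.

\begin{proposition}\label{prop:front}
Let $\gamma:[t_0,t_1]\to\T$ be Lipschitz, with $0<t_0<t_1$, and let $S$ be seeded at $(t_0,\gamma(t_0))$. Suppose that for each $s\in[t_0,t_1]$ there are nonempty sets $S^+\subset S$ and $S^-\subset S^c$ with the following properties, where $y=\gamma(s)$.
\begin{enumerate}[noitemsep]
\item $S^+\cup S^-$ prevails near $(s,y)$.
\item The numbers $R^+=\min_{S^+}r(y,\cdot)$, $R^-=\max_{S^-}r(y,\cdot)$ and $a_0=\min_{S^+\times S^-}a(y,\cdot,\cdot)$ satisfy $R^+\ge R^-$ and $a_0\ge0$.
\item On a neighborhood of $s$, the Lipschitz constant of $\gamma$ is less than $2\sqrt{m(R^+-(1-a_0)R^-)}$.
\end{enumerate}
Then $S$ prevails near $(t_1,\gamma(t_1))$.
\end{proposition}

The proof iterates a deterministic estimate over blocks of bounded size, an idea used by Durrett and Neuhauser \cite{DN}. The estimate is a standard consequence of a theorem of Aronson and Weinberger \cite{AW}. That theorem states that a bounded, nonnegative, nonzero solution of $\partial_tw=m\Delta w+w(\phi-w)$, with $\phi>0$, tends to $\phi$ uniformly on $\{|x|\le c't\}$ for every $c'<2\sqrt{m\phi}$.

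\begin{lemma}\label{lem:pde}
Let $R^\pm>0$ and $|a_0|\le1$ satisfy $\phi:=R^+-(1-a_0)R^->0$ and $(1+a_0)R^+>R^-$. Let $(w^+,w^-)$ be a bounded nonnegative solution on $\R_+\times\R^d$ of
\begin{equation}\label{eq:two}
\partial_tw^\pm=m\Delta w^\pm+w^\pm\big(R^\pm-w^\pm-(1\mp a_0)w^\mp\big),
\end{equation}
with continuous initial data and $w^+(0,\cdot)\not\equiv0$. If $c'<2\sqrt{m\phi}$, then $\sup_{|x|\le c't}w^-(t,x)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
We have $\limsup_t\sup_xw^-\le R^-$. So for every $\eps>0$, $w^+$ is eventually a supersolution of the scalar equation with rate $\phi-\eps$. It is therefore eventually bounded away from $0$ on $\{|x|\le c''t\}$, for some $c''>c'$.

Take a limit of translates of the solution by points with $|x_n|\le c't_n$ and $t_n\to\infty$. It is an entire solution with $I=\inf w^+>0$. Let $J=\sup w^-$. Comparison with spatially constant solutions gives $I\ge R^+-(1-a_0)J$ and $J\le(R^--(1+a_0)I)_+$. If $J>0$, then $J\le R^--(1+a_0)R^++(1-a_0^2)J<J$, which is impossible.
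\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:front}]
Fix $s$, and choose $c'$ strictly between the two numbers compared in the third property. Decrease $R^+$ and $a_0$ slightly, and increase $R^-$ slightly, so that Lemma \ref{lem:pde} applies with this $c'$. The modified numbers bound the coefficients on a small closed ball $\CO$ around $(s,y)$, and we may assume that $S^+\cup S^-$ prevails near each point of $\CO$.

Set $W^\pm=\sum_{u\in S^\pm}n^u$. When \eqref{eq:LV} is summed over $S^+$ or over $S^-$, the terms in $a$ internal to that set cancel. So every local limit at a point of $\CO$ satisfies \eqref{eq:two} with $\ge$ for $W^+$ and with $\le$ for $W^-$.

Let $0<\eps<\ur/4$. If $W^+(0,0)\ge\eps$, then $W^+(0,x)\ge(\eps-C|x|)_+$. We always have $W^-\le2\bar b$. The comparison principle for two competing species and Lemma \ref{lem:pde} then give a time $\tau_0$, the same for all these local limits, such that $W^-\le\eps/2$ on
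\[
Q=\{(\xi,x):\ \tau_0\le\xi\le2\tau_0,\ |x|\le c'\xi\}.
\]
By compactness, the following holds for large $K$. If the population has $W^+\ge\eps$ at a point of $L\CO$, then $N-W^+\le\eps$ on the translate of $Q$ by this point. In particular $W^+\ge\eps$ on that translate, and the step can be repeated.

Let $s'<s''$ be close to $s$, and suppose that $S$ is seeded at $(s',\gamma(s'))$ along points $z_K$. For small $\eps$ and large $K$, $W^+\ge\eps$ at $z_K$. Every point of a small fixed neighborhood of $(s'',\gamma(s''))$ is joined to $z_K$ by a segment in $\CO$ of speed less than $c'$. Cut this segment into pieces of microscopic duration in $[\tau_0,2\tau_0]$ and iterate. We obtain $N-W^+\le\eps$ on that neighborhood. As $\eps$ is arbitrary, $S$ prevails near $(s'',\gamma(s''))$. Finitely many such steps lead from $t_0$ to $t_1$.
\end{proof}

\section{Proof of Theorem \ref{th:tss}}\label{sec:tss}

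\subsection{The limiting field}

We build $h$ from the atoms of Section \ref{sec:exp}. Let $h_l$ be the field generated by the nuclei among the first $l$ atoms. For atom number $l+1$, written $(t,y,\zeta,\psi,\omega)$, put $u=h_l(t,y)$ and $v=\psi(u)$. This atom gives the nucleus $(t,y,v)$ if
\begin{equation}\label{eq:nucleus}
\zeta<\vartheta\,(pbr)(y,u)\quad\text{and}\quad\CB_\omega\big(b(y,v),\,b(y,v)-f(y,v,u)\big)\text{ survives}.
\end{equation}
Nuclei then appear at the rate \eqref{eq:rate}.

In case (B) the clones are nested. Measure traits in units of $\sigma$, write $r_k=r(\cdot,k\sigma)$, and set $D_k=\{r_k>r_{k-1}\}$ and $\bar D_k=\{r_k\ge r_{k-1}\}$ for $k\ge1$. Define $D_{-k}$ and $\bar D_{-k}$ symmetrically. Strict concavity gives $\bar D_{k+1}\subset D_k$ and $\bar D_1\cap\bar D_{-1}=\emptyset$. The speed $2\sqrt{m(r_k-r_{k-1})_+}$ of trait $k$ vanishes outside $D_k$ and is nonincreasing in $k$. By induction on the nuclei, trait $k$ is born in $D_k$ from trait $k-1$, and it stays in $\bar D_k$. For a nucleus $i$ with trait $k\ge1$, set
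\[
\CK_i=\{(t,y):T_i(y)\le t\},\qquad \CO_i=\{(t,y):y\in D_k,\ T_i(y)<t\}.
\]
The set $\CK_i$ is closed by Ascoli's theorem. If $k\ge2$, some nucleus $i'$ with trait $k-1$ has $T_{i'}(y_i)<t_i$, and therefore
\begin{equation}\label{eq:nest}
\CK_i\subset\CO_{i'}.
\end{equation}

We call $(t,y)$ \emph{regular} for $h_l$ if $t>0$ is not the time of one of the first $l$ atoms and the following holds. In cases (A) and (B), $T_i(y)\ne t$ for all $i$. In case (B), in addition, $y$ is not a tie of consecutive traits. In case (C), $(t,y)$ lies on no interface.

\begin{lemma}\label{lem:generic}
For every $t>0$ and almost every $y$, the point $(t,y)$ is almost surely regular for $h_l$. So is the space-time position of atom $l+1$. Moreover, almost surely:
\begin{itemize}[noitemsep]
\item in case (A), for all $i$ and $y$, $T_i(y)$ is continuous as a function of the starting time at the value $t_i$, the other nuclei being fixed;
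\item in case (C), no three interfaces meet, and two moving interfaces meet only with different velocities and away from all ties.
\end{itemize}
\end{lemma}

\begin{proof}
The irregular points form a Lebesgue null set, so atom $l+1$ avoids them.

Consider cases (A) and (B). The times of the first $l$ atoms have a density and are independent of their other data. Given these data, there are finitely many possibilities for the set of nuclei and their traits. It is thus enough to fix places and traits, and to argue for Lebesgue almost all times. Adding a constant to all times adds it to every $T_i$. Hence $T_i(y)=t$ only on a null set.

In case (A), $B_i$ does not depend on $t_i$. Since a path may wait, $T_i(y)$ is nondecreasing in $t_i$, and so continuous at almost every $t_i$. This holds simultaneously for a countable dense set of points $y$. It extends to all $y$ because the speeds are bounded below, which makes $T_i$ Lipschitz in $y$ uniformly in $t_i$.

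In case (C) there are finitely many interfaces at each time, which gives the first claim. A moving interface follows a curve $t=\phi+F(y)$, where $F$ is a fixed primitive of the inverse of its velocity. Call $\phi$ its phase. Condition on the maps $\psi_i$ and on the ordered list of nucleations, stops and collisions so far, for which there are countably many possibilities. We show by induction that the phases of the moving interfaces have an absolutely continuous joint law.

A nucleation at $(t,y)$ adds two phases $t\pm F(y)$, which have a conditional density. A stop removes a phase. A collision with an interface at rest adds a constant to a phase. At a collision of two moving interfaces, $\phi_1-\phi_2=(F_2-F_1)(y)$. By Sard's theorem, $\phi_1-\phi_2$ is almost surely neither a critical value of $F_2-F_1$ nor its value at one of the finitely many ties. So the velocities differ, and $y$ is one of countably many functions of $\phi_1-\phi_2$. The new phase is $\phi_1$ plus such a function, and absolute continuity is preserved. Finally, a third moving interface passes through the collision only if its phase takes one of countably many values determined by $(\phi_1,\phi_2)$. This has probability zero.
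\end{proof}

\subsection{Evolution between two mutations}

Let $(\CH_l)$ be the following property of the first $l$ atoms in the $l$-th population.
\begin{itemize}[noitemsep]
\item An atom that gives a nucleus $(t_i,y_i,u_i)$ founds, for large $K$, a clone with trait $u_i$ within distance $1$ of $Ly_i$. Moreover $\{u_i\}$ is seeded at $(t_i,y_i)$.
\item Any other atom founds, for large $K$, either no clone or a clone whose size and microscopic lifetime are bounded in $K$.
\end{itemize}

\begin{proposition}\label{prop:between}
Assume $(\CH_l)$, and let $z$ be regular for $h_l$. Then $z$ has a macroscopic neighborhood in which, for large $K$, all individuals of the $l$-th population have trait $h_l(z)$.
\end{proposition}

\begin{proof}
The bounded clones have vanishing density and are not present at regular points, so we ignore them. We say that a trait is present at a point if one of the remaining clones with that trait is. The traits present at a point prevail near it, and no other trait is present nearby.

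\medskip
\noindent\textbf{Case (A).} We prove two claims by induction on increasing $u_i$.
\begin{enumerate}[label=(\alph*),noitemsep]
\item Clone $i$ is present at $(t,y)$ only if $T_i(y)\le t$.
\item The traits at least $u_i$ prevail near $(t,y)$ if $T_i(y)<t$.
\end{enumerate}
The nonnegative traits prevail everywhere. By (b) for smaller traits, the traits at least $B_i(s,y)$ prevail near each $(s,y)$. Lemma \ref{lem:rules}(i) gives $\bar G^{u_i}(s,y)\le f(y,u_i,B_i(s,y))$. So the limit lines of clone $i$ satisfy \eqref{eq:adm}, which proves (a).

Let now $T_i(y)<t$. By Lemma \ref{lem:generic}, for some $\alpha>0$ there is a path $\gamma$ satisfying \eqref{eq:adm} from $(t_i+\alpha,y_i)$ to $(t,y)$. We run it earlier and more slowly. Let $\chi$ be the increasing affine map from $[t_i,t-\alpha/2]$ onto $[t_i+\alpha,t]$. Then $\chi'<1$ and $\chi(s)\ge s+\alpha/2$. Set $\tilde\gamma=\gamma\circ\chi$, and let $\tilde\gamma$ stay at $y$ until time $t$.

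Fix $s_0\in[t_i,t]$ and put
\[
w=\max\big(\{0\}\cup\{u_j:u_j<u_i,\ T_j(\tilde\gamma(s_0))\le s_0\}\big).
\]
By (a) for smaller traits, no trait in $(w,u_i)$ is present at $(s_0,\tilde\gamma(s_0))$. The $T_j$ are continuous, so $B_i(\chi(s),\tilde\gamma(s))\ge w$ for $s\le t-\alpha/2$ close to $s_0$. Hence $|\dot{\tilde\gamma}|\le\chi'\,c(\tilde\gamma,u_i,w)$ near $s_0$. Proposition \ref{prop:front} applies to $\tilde\gamma$, with $S=S^+=\{u\ge u_i\}$ and $S^-=\{u\le w\}$. This proves (b).

At a regular point $z$, (a) and (b) show that the single trait $u=h_l(z)$ prevails. Any other trait $v$ present at $z$ is smaller than $u$, so $\bar G^v(z)\le f(y,v,u)<0$. Lemma \ref{lem:rules}(iii) excludes it.

\medskip
\noindent\textbf{Case (B).} We treat positive traits, the negative ones being symmetric. Let $t^*$ be the supremum of the times before which the clone of every nucleus $i$, of either sign, is present only in $\CK_i$. Limit lines are continuous and $\CK_i$ is closed, so the same holds at time $t^*$ if it is finite.

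Let nucleus $i$ have trait $k$, and let $(t,y)\in\CO_i$ with $t\le t^*$. We claim that the traits at least $k$ prevail near $(t,y)$. Take a path satisfying \eqref{eq:adm} that reaches $y$ before time $t$, and apply to it the gradient flow of $r_k-r_{k-1}$ for a short time $\alpha$. This flow does not decrease the allowed speed and is $(1+C\alpha)$-Lipschitz. By transversality it maps $\bar D_k$ into $D_k$. Reconnect the two endpoints, which costs a time $O(\alpha)$, and slow down. We obtain a path in $D_k$ from $(t_i,y_i)$ to $(t,y)$ whose speed is at most a fixed fraction, less than $1$, of the allowed speed. At a point $y'$ of this path take
\[
S^+=\{j\ge k:y'\in\bar D_j\},\qquad S^-=\{j<k\}.
\]
Their union prevails since the time is at most $t^*$. Concavity gives $R^+=r_k(y')$ and $R^-=r_{k-1}(y')$. The claim follows from Proposition \ref{prop:front}.

Suppose that $t^*<\infty$, and let $(t^*,y)\in\CK_i$. The traits at least $k-1$ prevail near this point. For $k\ge2$ this follows from the claim and \eqref{eq:nest}, and for $k=1$ from $\bar D_1\cap\bar D_{-1}=\emptyset$. A trait $j>k$ present at this point has $y\in\bar D_j$, so $r_j>r_{k-1}$ near $y$. Lemma \ref{lem:rules}(i) therefore gives
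\[
\bar G^k\le r_k-\min(r_k,r_{k-1})=(r_k-r_{k-1})_+
\]
on a neighborhood of $(t^*,y)$. By compactness and Lemma \ref{lem:rules}(ii), these neighborhoods contain all limit lines of clone $i$ on some interval $[t^*,t^*+\alpha]$. These lines satisfy \eqref{eq:adm} there, and so they stay in $\CK_i$. This holds for each nucleus with $t_i\le t^*$, which contradicts the definition of $t^*$. Hence $t^*=\infty$. At a regular point the single trait $h_l(z)$ prevails, and the traits closer to $0$ are excluded by Lemma \ref{lem:rules}(iii) as in case (A).

\medskip
\noindent\textbf{Case (C).} Write $r_u=r(\cdot,u)$. We show that each trait $u$ is present only in the closure of $\{h_l=u\}$. If this holds before a time $t^*$, it holds at $t^*$ as in case (B). By compactness, it is enough to extend it to a neighborhood of each point $z^*=(t^*,y)$. There is nothing to prove if $z^*$ lies on no interface. By Lemma \ref{lem:generic}, three situations remain.

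\emph{A moving interface or a nucleus.} Two traits are involved, say with $r_u(y)>r_v(y)$. Near $z^*$ we have $\bar G^u\le r_u-r_v$. So $u$ stays in the set that can be reached at speed $c(\cdot,u,v)$ from its positions at time $t^*$. It is seeded at the nucleus, or at the interior points of its interval. By Proposition \ref{prop:front} it prevails in the interior of the reachable set, and Lemma \ref{lem:rules}(iii) removes $v$ from there.

\emph{An interface $u|v$ at a tie.} It arrived there while advancing into the weaker trait, and the zero of $r_u-r_v$ is simple. So $r_u>r_v$ on the left of $y$ and $r_u<r_v$ on the right. On the right, $\bar G^u\le(r_u-r_v)_+=0$. Limit lines of $u$ cannot move there, and hence cannot enter. The same holds for $v$ on the left.

\emph{A collision $u|w|v$.} Up to a reflection, $u|w$ was moving to the right. Then $r_u(y)>r_w(y)$. This follows from Lemma \ref{lem:generic} if $w|v$ was moving. If $w|v$ was at rest, then $r_u>r_w>r_v$ just left of $y$, so the three traits are distinct and cannot share a tie. We show that $w$ is not present near $z^*$ after time $t^*$.

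If $r_v(y)>r_w(y)$, note that $\{u,v\}$ is seeded at all nearby points $(t^*,y')$ with $y'\ne y$. By Proposition \ref{prop:front} it prevails near all later points close to $z^*$, and Lemma \ref{lem:rules}(iii) removes $w$.

If $r_v(y)\le r_w(y)$, the first interface overtakes the second, and we can choose $c(y,w,v)<c'<c(y,u,w)$. Since $\bar G^w\le(r_w-r_v)_+$, the limit lines of $w$ leave $z^*$ at speed less than $c'$. Proposition \ref{prop:front}, with $S^+=\{u\}$ and $S^-=\{w,v\}$, shows that $u$ prevails near every later point of such a line close to $z^*$. Again Lemma \ref{lem:rules}(iii) removes $w$.

So only $u$ and $v$ are present near $z^*$ after time $t^*$. Either $u=v$, or $r_u(y)\ne r_v(y)$. In the latter case the argument for a moving interface applies, with Proposition \ref{prop:front} started at times that decrease to $t^*$.
\end{proof}

\subsection{The fate of a mutant}

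\begin{proposition}\label{prop:fate}
Almost surely, $(\CH_l)$ implies $(\CH_{l+1})$.
\end{proposition}

\begin{proof}
Use the notation of \eqref{eq:nucleus}, and set $z=(t,y)$. The $l$-th and $(l+1)$-th populations agree before time $Lt$, so only the new atom has to be considered. The point $z$ is regular. By Proposition \ref{prop:between} and Lemma \ref{lem:rules}(i), just before time $Lt$ all individuals in a macroscopic ball around $Ly$ have trait $u$, and $N(Ly)\to r(y,u)$.

The lengths \eqref{eq:length} thus have a sum that tends to $\vartheta(pbr)(y,u)$. The same is true of the sum over the individuals within distance $1$ of $Ly$. If $\zeta$ exceeds this limit, no mutant is born for large $K$. Equality has probability zero. Otherwise a mutant with trait $v$ is born within distance $1$ of $Ly$, and we continue in this case.

By Lemma \ref{lem:rules}(ii), there is $\alpha>0$ such that, up to time $Lt+\tau$, the ball of radius $2\alpha L$ around $Ly$ contains only trait $u$ and the new clone. During that time the clone stays within $o(L)$ of $Ly$. Fix a small $\eps>0$. Let $S_K$ be the first time after $Lt$ at which $n^v\ge\eps$ somewhere in the ball of radius $\alpha L$, or $Lt+\tau$ if this comes first.

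Take a local limit centered at times in $[Lt,S_K]$ and at points within $o(L)$ of $Ly$. At negative times it has $n^v\le\eps$ and $n^u\ge\ur/2-\eps$. Comparison in \eqref{eq:LV} gives $r(y,u)-2\eps\le n^u\le r(y,u)$ up to time $0$. Put $\beta=b(y,v)$ and $\mu=\beta-f(y,v,u)$. For large $K$ and up to time $S_K$, the birth and death rates in the clone are then within $6\eps$ of $\beta$ and $\mu$. So the clone contains $\CB^-$ and is contained in $\CB^+$, where
\[
\CB^\pm=\CB_\omega(\beta\pm6\eps,\ \mu\mp6\eps).
\]

Suppose that $\CB_\omega(\beta,\mu)$ dies out. Almost surely no mark equals $\beta$ or $\mu$, so $\CB^+$ coincides with this finite process when $\eps$ is small. The density of the clone is then $O(1/(K\delta^d))$. Hence $S_K=Lt+\tau$, and the size and lifetime of the clone are bounded.

Suppose that $\CB_\omega(\beta,\mu)$ survives. The coupling is monotone and the survival probability is continuous, so almost surely $\CB^-$ survives for some rational $\eps>0$ as small as we wish. It then grows exponentially. Since $\tau\gg\log(KL)$, at age $\tau$ it exceeds the bound $2\bar bKL^d$ on the whole population. Hence $S_K<Lt+\tau$ for large $K$. The point where $n^v\ge\eps$ at time $S_K$ is within distance $1$ of a member of the clone. Thus $\{v\}$ is seeded at $z$.
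\end{proof}

\begin{proof}[Proof of Theorem \ref{th:tss}]
Property $(\CH_0)$ is empty, so $(\CH_l)$ holds for all $l$. Fix $t>0$ and let $l$ be the number of numbered atoms before $t$. Up to the time of atom $l+1$ we have $h=h_l$, and for large $K$ the true population equals the $l$-th one. By Lemma \ref{lem:generic} and Proposition \ref{prop:between}, for almost every $y$ only the trait $h(t,y)$ occurs near $(t,y)$. Lemma \ref{lem:rules}(i) gives $N_{Lt}(Ly)\to r(y,h(t,y))$. For a bounded continuous $\varphi$,
\[
\langle\nu^K_t,\varphi\rangle=\sum_u\int_\T n^u_{Lt}(Ly)\,\varphi(y,u)\,dy+o(1),
\]
and dominated convergence identifies the limit. All this holds almost surely along the subsequence of Section \ref{sec:sub}, which proves the convergence in probability.
\end{proof}

\section{Proof of Theorem \ref{th:can}}\label{sec:can}

Positive and negative traits live in disjoint regions, so it is enough to study the positive part of $h^\sigma$. We write it as a last passage problem. We then pass to a variational formula, following the approach of Deuschel and Zeitouni \cite{DZ}; see also Sepp\"al\"ainen \cite{Sep}. Here the coefficients depend on the height, and they vanish at the optimum.

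\subsection{A last passage representation}

Speed up time by $\sigma^{-1/2}$. For $j\ge1$, trait $j\sigma$ spreads at a speed $c_j(y)$. Its nuclei appear with an intensity $\sigma^{-d-1}\lambda_j(y)$ where the trait is $(j-1)\sigma$. By \eqref{eq:rate} and \eqref{eq:coef}, uniformly in $j$ and $y$,
\begin{equation}\label{eq:unif}
c_j(y)-\hat c_+(y,j\sigma)\to0,\qquad\lambda_j(y)-\hat\lambda_+(y,j\sigma)\to0.
\end{equation}
As in \cite{FLS}, we draw these nuclei from independent Poisson processes $\Pi_j$ with intensities $\sigma^{-d-1}\lambda_j$. By \eqref{eq:nest}, the field does not change if we also accept the points of $\Pi_j$ that fall where the trait is already at least $j\sigma$.

Hence the trait at $z$ is at least $k\sigma$ if and only if there are points $z_j\in\Pi_j$, $1\le j\le k$, with the following property, where $z_{k+1}=z$. A path of speed at most $c_j$ started at $z_j$ can reach the location of $z_{j+1}$ strictly before the time of $z_{j+1}$. We call such a sequence a \emph{chain}.

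Suppose for a moment that all $\lambda_j$ equal a constant $\lambda'>0$ on $\R^d$. Let $c'>0$ and $V'=\kappa_d(\lambda'c'^d)^{1/(d+1)}$. Take $0\le w\le w'$, and two points with $|y'-y|<c'(s'-s)$. Let $E$ be the event that some path of speed less than $c'$ from $(s,y)$ to $(s',y')$ visits, in order, one point of each $\Pi_j$ with $w<j\sigma\le w'$. Then
\begin{equation}\label{eq:lpp}
\Pb(E)\to\begin{cases}1&\text{if }(w'-w)^2/V'^2+|y'-y|^2/c'^2<(s'-s)^2,\\[2pt]
0&\text{if }(w'-w)^2/V'^2+|y'-y|^2/c'^2>(s'-s)^2.\end{cases}
\end{equation}
Indeed, the largest number of successive levels that a path can visit, seen as a function of its endpoint, is a growth process. Its nuclei appear at a constant rate in the forward cone of $(s,y)$. Its law is therefore unchanged if one Poisson process serves for all levels. After rescaling space, a Lorentz transformation brings $y'$ to $y$ and preserves both volumes and cones. Then \eqref{eq:lpp} is the theorem of \cite{BB}.

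By thinning and superposition, the first line of \eqref{eq:lpp} remains true if $\lambda_j\ge\lambda'$ for the levels and locations involved, and the second if $\lambda_j\le\lambda'$. For small $s'-s$ both apply on $\T$. Passing to a subsequence, we may assume that almost surely all these conclusions hold for small $\sigma$, for each rational choice of $s,s',y,y',w,w',c',\lambda'$.

\subsection{Convergence}

Let $(t_\sigma,y_\sigma)\to(t,y)$, and let $k_\sigma\sigma$ be the positive part of the trait at $(t_\sigma,y_\sigma)$. We show that $k_\sigma\sigma\to H^+(t,y)$ for all such sequences. This gives both the locally uniform convergence and the continuity of $H^+$.

\medskip
\noindent\textbf{Upper bound.} Take a chain of length $k_\sigma$ ending at $(t_\sigma,y_\sigma)$. Let $\gamma^\sigma$ join its points at the allowed speeds, and be constant before the first point and after $t_\sigma$. Let $w^\sigma(s)$ be $\sigma$ times the number of points visited by time $s$.

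Apply the second line of \eqref{eq:lpp} with constants $c',\lambda'$ larger than all the coefficients. Arbitrary data can be replaced by rational ones, by enlarging the time interval and shrinking the range of levels slightly. We get $w^\sigma(s')-w^\sigma(s)\le C(s'-s)+o(1)$. So along a further subsequence $(\gamma^\sigma,w^\sigma)$ converges uniformly to a Lipschitz path $(\gamma,w)$, with $w$ nondecreasing, $w(0)=0$ and $\gamma(t)=y$.

Fix $s$, and take rationals $c'>\hat c_+(\gamma(s),w(s))$ and $\lambda'>\hat\lambda_+(\gamma(s),w(s))$. By \eqref{eq:unif}, they bound $c_j$ and $\lambda_j$ for nearby locations and levels. The same argument gives, for $s'>s$ close to $s$,
\[
\frac{(w(s')-w(s))^2}{V'^2}+\frac{|\gamma(s')-\gamma(s)|^2}{c'^2}\le(s'-s)^2.
\]
Let $s'\downarrow s$, and then let $c',\lambda'$ decrease to the local values. This shows that $(\gamma,w)$ is feasible, including at the times when the coefficients vanish. Hence $\limsup k_\sigma\sigma\le H^+(t,y)$.

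\medskip
\noindent\textbf{Lower bound.} A feasible path does not move in the open set $\{g<0\}$, so it cannot enter this set. If it starts from $w=0$, it therefore satisfies
\begin{equation}\label{eq:below}
w\le u^*(\gamma)\quad\text{whenever }w>0.
\end{equation}
Take such a path, with $\gamma(t)=y$ and $w(t)>0$. We first move it away from the optimum. Since $g$ decreases in the trait and $\log(pr)$ is Lipschitz, there is $A>0$ such that, for $0\le\tilde w\le w$,
\[
\hat c_+(\cdot,\tilde w)\ge\hat c_+(\cdot,w),\qquad V_+(\cdot,\tilde w)\ge\big(1-A(w-\tilde w)\big)V_+(\cdot,w).
\]
For small $\alpha>0$ set $\tilde w=w-\alpha e^{Aw}$, so that $\dot{\tilde w}=(1-A(w-\tilde w))\dot w\ge0$. Let $s_0\in(0,t)$ be a time at which $\tilde w=0$. The path $(\gamma,\tilde w)$ is feasible on $[s_0,t]$. By \eqref{eq:below} it lies in a compact subset of $\{g>0\}$, where $\hat c$ and $\hat\lambda$ are positive.

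Reparametrize this path linearly by $[0,t-s_0/2]$, which strictly lowers its speed. Approximate it by a polygon with rational vertices and short sides. By convexity, each side satisfies the first inequality of \eqref{eq:lpp}, for rational $c',\lambda'$ below the values of $\hat c,\hat\lambda$ around that side. For small $\sigma$ the event $E$ thus holds for every side. Concatenating, we obtain a chain whose height is as close to $\tilde w(t)$ as we wish. It ends near $y$ at a time close to $t-s_0/2$. The speed is positive there, so the chain can be continued to $(t_\sigma,y_\sigma)$. Letting $\alpha\to0$ and optimizing over the path, we get $\liminf k_\sigma\sigma\ge H^+(t,y)$.

\subsection{The limiting equation}

The sets of feasible velocities are compact and convex, and they depend continuously on the point. So the supremum defining $H^+$ is attained. Note that
\[
F(y,w,\xi):=\sqrt{V_+^2+\hat c_+^2|\xi|^2}=\sup\big\{V_+e'-\hat c_+\,e\cdot\xi:\ e'\ge0,\ |e|^2+e'^2<1\big\}.
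\]
Let $\varphi$ be smooth, with $\varphi(t,y)=H^+(t,y)=w_0$ and $t>0$.

Suppose that $\varphi\ge H^+$ near $(t,y)$. Along an optimal path, $w(s)\le H^+(s,\gamma(s))\le\varphi(s,\gamma(s))$ for $s$ close to $t$, with equality at $s=t$. Letting $s\uparrow t$ gives $\partial_t\varphi\le F(y,w_0,\nabla\varphi)$.

Suppose that $\varphi\le H^+$ near $(t,y)$. If $g(y,w_0)>0$, fix $(e,e')$ as in the formula for $F$, and evaluate $\hat c_+,V_+$ at $(y,w_0)$. Segments with velocity $(\hat c_+e,V_+e')$ are feasible near that point. Since $H^+$ is continuous, for small $\eps>0$,
\[
H^+(t,y)\ge H^+(t-\eps,\,y-\eps\hat c_+e)+\eps V_+e'.
\]
This gives $\partial_t\varphi\ge F(y,w_0,\nabla\varphi)$. If $g(y,w_0)\le0$, the same inequality holds because $F=0$ and $H^+$ is nondecreasing in time.

By \eqref{eq:below} and its analogue for $H^-$, $H(t,y)$ lies between $0$ and $u^*(y)$. So $H=H^+$ solves \eqref{eq:can} on $\{u^*>0\}$, and $H=-H^-$ solves it on $\{u^*<0\}$. Where $u^*(y)=0$ we have $H(\cdot,y)=0$, and both sides of \eqref{eq:can} vanish for every test function.

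Finally, consider feasible paths with $\gamma$ constant. For $0\le w\le u^*(y)$ we have $V(y,w)\ge C^{-1}(u^*(y)-w)^{(d+2)/(2d+2)}$, and the exponent is less than $1$. Hence $\int_0^{u^*(y)}dw/V(y,w)$ is bounded uniformly in $y$. The same holds for negative traits, so $H=u^*$ after a finite time. \qed

\section{Examples}\label{sec:ex}

Consider first an environmental gradient, of the kind simulated in \cite{DD,Leman}. Let $\CU=[-1,1]$, $a=0$ and
\[
r(y,u)=r_0-(u-u^*(y))^2,
\]
with $r_0>4$ and $u^*:\T\to(-1,1)$ smooth. Let $b\ge r_0$ and $p>0$ be constants. Two traits $u,v$ tie where $u^*(y)=(u+v)/2$, and three traits never share a tie. If $d=1$ and each $\pi(u,\cdot)$ has a density, case (C) holds by Sard's theorem. The population is then a mosaic of monomorphic patches. A border between $u$ and $v$ comes to rest where the optimum is halfway between them. With steps $\pm\sigma$, case (B) holds in every dimension for almost every $\sigma$. Theorem \ref{th:can} then describes how the mosaic becomes the cline $u^*$.

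Our second example is a homogeneous arms race. Let $d=1$, $\CU=\Z$ and $\pi(u,\cdot)=\delta_{u+1}$. Let $b,r,p$ be positive constants, and let $a(y,u,v)=a_*(u-v)$ with $a_*$ odd and nondecreasing, $|a_*|\le1$ and $a_*(1)>0$. Case (A) holds. Put $c_*=2\sqrt{mra_*(1)}$ and $\lambda_*=\vartheta pr^2a_*(1)$.

\begin{corollary}
In this example the limit $h$ of Theorem \ref{th:tss} is the flat polynuclear growth process on $\T$, with speed $c_*$ and nucleation intensity $\lambda_*$. Fix $0<t<1/(2c_*)$ and set $n=t\sqrt{2\lambda_*c_*}$. As $\vartheta\to\infty$, the finite dimensional distributions of
\[
\xi\longmapsto n^{-1/3}\big(h(t,\,2c_*t\,n^{-1/3}\xi)-n\big)
\]
converge to those of the Airy$_1$ process.
\end{corollary}

\begin{proof}
We check by induction on the trait that $T_i(y)=t_i+|y-y_i|/c_*$. This is clear for trait $1$. A nucleus with trait $k+1$ lies in the open cone of a nucleus with trait $k$. Inside that cone, \eqref{eq:adm} allows exactly the speed $c_*$, so a path started from the new nucleus never leaves it. The rate \eqref{eq:rate} is the constant $\lambda_*$, which proves the first statement.

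Let $\mathsf h$ be the flat polynuclear growth process on $\R$ with speed $1$ and intensity $2$. Borodin, Ferrari and Sasamoto \cite{BFS} proved that $(2s)^{-1/3}\big(\mathsf h(s,(2s)^{2/3}\xi)-2s\big)$ converges to the Airy$_1$ process as $s\to\infty$, in the sense of finite dimensional distributions. Since $2c_*t<1$, the backward cones of the points we observe do not wrap around $\T$ for large $n$. A linear change of scale, with $2s=n$, concludes.
\end{proof}

Thus the KPZ statistics observed numerically in \cite{OK} hold for this individual-based model, in the limit $K\to\infty$ followed by $\vartheta\to\infty$.

\end{document}
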